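\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost-Orthogonality in \texorpdfstring{$L^p$}{Lp} Spaces:\\
Optimal Exponents for Any Number of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal exponents in two sharpened triangle inequalities for $n$ functions in $L^p$, for every $n$ and every real $p\ge2$. The first is Carbery's inequality
\[
\Big\|\sum_{j=1}^n f_j\Big\|_p\le\Big(\max_i\sum_{j=1}^n\alpha_{ij}^{\,c}\Big)^{1/p'}\Big(\sum_{j=1}^n\|f_j\|_p^p\Big)^{1/p},
\qquad \alpha_{ij}^2=\frac{\|f_if_j\|_{p/2}}{\|f_i\|_p\|f_j\|_p}.
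\]
We prove that it holds if and only if
\[
c\le p'\,\frac{n\big((n-1)^{p-1}-1\big)}{(n-1)^p-1}.
\]
The known exponents, $c=2$ for two functions and $c=p'$ for arbitrarily many, are the limiting cases $n\to2$ and $n\to\infty$.

The second is the inequality of Carlen, Frank and Lieb. We prove it with the conjectured optimal exponent for all $n\ge3$ and $p\ge2$. This was previously known for $n=3$ and $p\ge3$. The same argument gives the optimal reverse inequality for $1<p<2$.
\end{abstract}

\section{Introduction and the main results}

Fix a measure space $(X,\mu)$ and a real number $p\ge2$, and put $p'=p/(p-1)$. For $f_1,\dots,f_n\in L^p$, the ratio of $\|\sum_jf_j\|_p^p$ to $\sum_j\|f_j\|_p^p$ equals $1$ when the supports are disjoint, and it takes its largest value $n^{p-1}$ when the functions coincide. Carbery \cite{Carbery} proposed to control this ratio through the pairwise overlaps
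\[
\alpha_{ij}:=\sqrt{\frac{\|f_if_j\|_{p/2}}{\|f_i\|_p\|f_j\|_p}}\in[0,1]
\]
(with $\alpha_{ij}=0$ if $f_i=0$ or $f_j=0$), by an estimate of the form
\begin{equation}\label{eq:carbery}
\Big\|\sum_{j=1}^n f_j\Big\|_p\le\Big(\max_i\sum_{j=1}^n\alpha_{ij}^{\,c}\Big)^{1/p'}\Big(\sum_{j=1}^n\|f_j\|_p^p\Big)^{1/p}.
\end{equation}
The estimate becomes stronger as $c$ grows, and Carbery asked whether $c=2$ is admissible.

\begin{question}\label{q1}
Given $n\ge2$ and $p\ge2$, what is the largest $c$ for which \eqref{eq:carbery} always holds?
\end{question}

For $n=2$ the exponent $c=2$ is admissible. This follows from the inequality of Carlen--Frank--Ivanisvili--Lieb \cite{CFIL},
\begin{equation}\label{eq:CFIL}
\|f+g\|_p^p\le\big(1+\Gamma_p(f,g)^{2/p}\big)^{p-1}\big(\|f\|_p^p+\|g\|_p^p\big),
\qquad \Gamma_p(f,g):=\frac{2\|fg\|_{p/2}^{p/2}}{\|f\|_p^p+\|g\|_p^p},
\end{equation}
because $\Gamma_p(f_i,f_j)\le\alpha_{ij}^p$. (We set $\Gamma_p=0$ when all the functions vanish.) The best possible function of $\Gamma_p(f,g)$ in \eqref{eq:CFIL} was found by Ivanisvili--Mooney \cite{IM}. Aghajani--Kinnunen \cite{AK} gave bounds in terms of other mixed norms.

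For many functions, Chen, de Dios Pont, Ivanisvili, Madrid and Wang \cite{CDIMW} showed that an exponent valid for all $n$ at once must satisfy $c\le p'$, and they proved \eqref{eq:carbery} with $c=p'$ for integer $p$. Chen, Ivanisvili, Madrid and Wang \cite{CIMW} then obtained $c=p'$ for all real $p\ge2$. Their theorem holds in the Schatten classes, and with the spectral norm of the matrix $(\alpha_{ij}^{p'})$ in place of its largest row sum. These results leave Question~\ref{q1} open for every $n\ge3$ and $p>2$.

A different extension of \eqref{eq:CFIL} is due to Carlen--Frank--Lieb \cite{CFL}. They introduced the single overlap parameter
\[
\Gamma_p(f_1,\dots,f_n):=\frac{\int\big(\binom n2^{-1}\sum_{i<j}|f_if_j|\big)^{p/2}\,d\mu}{\frac1n\sum_j\|f_j\|_p^p}\in[0,1]
\]
and proved
\begin{equation}\label{eq:CFL}
\Big\|\sum_{j=1}^nf_j\Big\|_p\le\Big(1+(n-1)\Gamma_p(f_1,\dots,f_n)^r\Big)^{1/p'}\Big(\sum_{j=1}^n\|f_j\|_p^p\Big)^{1/p}
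\end{equation}
for $p\ge2$ with $r=\frac{2n}{2n+(p-2)(2n-1)}$. With the same $r$ they proved the reverse inequality for nonnegative functions and $1<p<2$. They also observed that for $n\ge3$ and $p\ge2$ the exponent in \eqref{eq:CFL} cannot exceed
\[
\beta(n,p):=\frac{\ln(n-1)-\ln(n-2)}{(\frac p2-1)\ln n+\ln(n-1)-\frac p2\ln(n-2)}.
\]

\begin{question}\label{q2}
Does \eqref{eq:CFL} hold with $r=\beta(n,p)$?
\end{question}

In \cite{CDIMW} this question was reduced to an inequality for $n$ real numbers, which was reported to be numerically plausible and was proved for $n=3$, $p\ge3$.

We answer both questions completely. Define
\begin{equation}\label{eq:cdef}
c(n,p):=p'\,\frac{n\big((n-1)^{p-1}-1\big)}{(n-1)^p-1}\quad(n\ge3),\qquad c(2,p):=2.
\end{equation}
The value at $n=2$ is the limit of the formula.

\begin{theorem}\label{thm:carbery}
Let $n\ge2$ and let $p\ge2$ be real. Then \eqref{eq:carbery} holds with $c=c(n,p)$ for all $f_1,\dots,f_n\in L^p$. In fact,
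\begin{equation}\label{eq:strong}
\Big\|\sum_{j=1}^n f_j\Big\|_p\le\Big(\max_i\sum_{j=1}^n\Gamma_p(f_i,f_j)^{c(n,p)/p}\Big)^{1/p'}\Big(\sum_{j=1}^n\|f_j\|_p^p\Big)^{1/p}.
\end{equation}
For every $c>c(n,p)$ the inequality \eqref{eq:carbery} fails on some measure space with $n+1$ points.
\end{theorem}

For $n=2$, \eqref{eq:strong} is exactly \eqref{eq:CFIL}, and our argument includes a short proof of it. For $n\ge3$ and $p>2$ we have $p'<c(n,p)<2$, and $c(n,p)\to p'$ as $n\to\infty$. For instance $c(n,3)=\frac32\cdot\frac{n^2}{n^2-n+1}$, so for three functions in $L^3$ the exponent $3/2$ improves to $27/14$.

\begin{remark}
Theorem~\ref{thm:carbery} concerns functions and row sums, so it does not contain the theorem of \cite{CIMW}. The restriction to row sums is necessary: with the spectral norm, $p'$ cannot be increased for any $n\ge3$ (Proposition~\ref{prop:spectral}). We do not address the Schatten classes.
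\end{remark}

\begin{theorem}\label{thm:CFL}
Let $n\ge3$.
\begin{itemize}
\item[\textup{(i)}] For every $p\ge2$ the inequality \eqref{eq:CFL} holds with $r=\beta(n,p)$, and with no larger exponent.
\item[\textup{(ii)}] For every $1<p<2$ the reverse of \eqref{eq:CFL} holds for nonnegative functions with $r=\beta(n,p)$, and with no smaller exponent.
\end{itemize}
\end{theorem}

\subsection{Structure of the paper and sources of the ideas}

Section~\ref{sec:examples} contains the examples that bound $c$ from above. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:carbery} to a two-function inequality that depends on $n$. The reduction divides $(\sum_j f_j)^p$ among the $n$ summands by the rule known in economics as serial cost sharing (Moulin--Shenker \cite{MS}). It then applies Minkowski's inequality in $L^{p-1}$ to each share; compare the two-function argument in \cite{AK}.

Theorem~\ref{thm:CFL} is proved in Section~\ref{sec:CFL}, independently of Theorem~\ref{thm:carbery}. The passage from numbers to functions is that of \cite{CDIMW}. The new ingredient is a remainder term in the application of H\"older's inequality on which \cite{CFL} is based.

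In Section~\ref{sec:two} we prove the two-function inequality. One step there adapts a two-point inequality of Lata\l a--Oleszkiewicz \cite{LO}, which accounts for the form of \eqref{eq:cdef}. An elementary estimate is deferred to Appendix~\ref{app}. No step requires computer verification.

\section{Proofs}

Passing to absolute values, we assume that all functions are nonnegative. We also assume that $f_1,\dots,f_n$ are not all zero. Throughout,
\[
k:=n-1,\qquad \delta:=1-\frac2p,\qquad \varphi_a(t):=(1+kt^a)^{p-1}\quad(a>0,\ 0\le t\le1).
\]
Differentiating twice shows that, for $p>1$ and $t>0$,
\begin{equation}\label{eq:sign}
\varphi_a''(t)\quad\text{has the sign of}\quad a-1+kt^a\big((p-1)a-1\big).
\end{equation}
For $p\ge2$ we also write
\[
\theta:=\frac{c(n,p)}{p'},\qquad \rho:=\frac{c(n,p)}p=\frac\theta{p-1},\qquad
\ell(t):=n^{p-1}\Big(1-\frac{k\theta}n(1-t)\Big).
\]
Thus $\ell$ is the tangent line to $\varphi_\rho$ at $t=1$. If $k\ge2$ and $L=\frac12\ln k$, then
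\begin{equation}\label{eq:theta}
\frac{k\theta}n=\frac{k^p-k}{k^p-1},\qquad
\theta-1=\frac{k^{p-1}-k}{k^p-1}=\frac{\sinh((p-2)L)}{\sinh(pL)}\in[0,\delta],
\end{equation}
by the convexity of $\sinh$ on $[0,\infty)$. If $k=1$, then $\theta-1=\delta$. In all cases
\begin{equation}\label{eq:bounds}
1\le\theta<2,\qquad \rho\le\frac2p .
\end{equation}

\subsection{Counterexamples}\label{sec:examples}

As in \cite{CDIMW}, the first example has one common atom and one atom for each function. Here the individual atoms have small mass, and the functions vanish nowhere.

\begin{proposition}\label{prop:upper}
Let $n\ge2$, $p\ge2$ and $c>0$. If \eqref{eq:carbery} holds on every measure space with $n+1$ points, then $c\le c(n,p)$.
\end{proposition}

\begin{proof}
Let $X=\{0,1,\dots,n\}$, where $0$ has mass $1$ and every other point has mass $\varepsilon$. Fix $x>1$. Let $f_j$ equal $x$ at the point $j$ and $1$ elsewhere. Then $\|f_j\|_p^p=N:=1+\varepsilon(x^p+k)$, and for $i\ne j$
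\[
\alpha_{ij}^p=1-\frac\varepsilon N(x^{p/2}-1)^2,\qquad
\frac{\|\sum_jf_j\|_p^p}{\sum_j\|f_j\|_p^p}=n^{p-1}\Big(1-\frac\varepsilon N\big(x^p+k-n^{1-p}(x+k)^p\big)\Big).
\]
By \eqref{eq:carbery}, the last quantity is at most
\[
(1+k\alpha_{12}^c)^{p-1}=n^{p-1}\Big(1-\varepsilon\,\frac{kc}{np'}(x^{p/2}-1)^2+O(\varepsilon^2)\Big).
\]
Letting $\varepsilon\to0$ gives
\[
c\le p'\,\frac nk\cdot\frac{x^p+k-n^{1-p}(x+k)^p}{(x^{p/2}-1)^2}.
\]
If $k\ge2$, take $x=k^2$. The numerator of the last fraction becomes $k^{2p}+k-nk^p=(k^p-1)(k^p-k)$, and the bound is $c(n,p)$. If $k=1$, let $x\to1$; the bound tends to $2$.
\end{proof}

\begin{proposition}\label{prop:spectral}
Let $n\ge3$, $p\ge2$ and $c>0$. If \eqref{eq:carbery} always holds with the spectral norm of $(\alpha_{ij}^c)$ in place of the largest row sum, then $c\le p'$.
\end{proposition}

\begin{proof}
On two points with counting measure, and for $0<\varepsilon<1$, take
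\[
f_1=\varepsilon^{1/(p-1)}\big(\varepsilon,(1-\varepsilon^p)^{1/p}\big),\qquad f_2=f_3=(1,0),\qquad f_j=0\quad(j>3).
\]
Then $\sum_j\|f_j\|_p^p=2+\varepsilon^{p'}\le\|\sum_jf_j\|_p$. So the assumed inequality forces the spectral norm $\Lambda$ to be at least $2+\varepsilon^{p'}$. Since $\alpha_{12}^2=\alpha_{13}^2=\varepsilon$ and $\alpha_{23}=1$, we have $(\Lambda-1)(\Lambda-2)=2\varepsilon^c$. Hence $\varepsilon^{p'}\le2\varepsilon^c$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:carbery} to two functions}\label{sec:reduction}

Let $p\ge2$. For $x,y\ge0$ put
\[
E(x,y):=p\int_0^x\big(t+k\min\{y,t\}\big)^{p-1}dt,\qquad F(x,y):=E(x,y)+E(y,x).
\]
The function $F$ is symmetric, and evaluating the integrals gives
\begin{equation}\label{eq:F}
F(x,y)=(x+ky)^p-(k-1)n^{p-1}y^p\qquad(x\ge y\ge0).
\end{equation}
For $n=2$ this is $(x+y)^p$. The following extension of \eqref{eq:CFIL} is proved in Section~\ref{sec:two}.

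\begin{proposition}\label{prop:two}
The function $\Phi:=\min\{\varphi_\rho,\ell\}$ is concave on $[0,1]$, and for all nonnegative $f,g\in L^p$,
\[
\int F(f,g)\,d\mu\le\Phi\big(\Gamma_p(f,g)\big)\big(\|f\|_p^p+\|g\|_p^p\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:carbery}, assuming Proposition~\ref{prop:two}]
By Proposition~\ref{prop:upper} and the bound $\Gamma_p(f_i,f_j)\le\alpha_{ij}^p$, it is enough to prove \eqref{eq:strong}.

\medskip\noindent\textbf{Step 1: splitting the $p$-th power.}
Given $x_1,\dots,x_n\ge0$, let $s(t)=\sum_j\min\{x_j,t\}$. This piecewise linear function increases from $0$ to $\sum_jx_j$, and $s'(t)=\#\{i:x_i>t\}$ almost everywhere. Therefore
\[
\Big(\sum_jx_j\Big)^p=\sum_i p\int_0^{x_i}s(t)^{p-1}dt
=\sum_ip\int_0^{x_i}\Big(\frac1k\sum_{j\ne i}\big(t+k\min\{x_j,t\}\big)\Big)^{p-1}dt .
\]
Substitute $x_j=f_j(\xi)$ and integrate over $\xi\in X$. For each $i$, apply Minkowski's inequality in $L^{p-1}$ of the measure $p\,dt\,d\mu(\xi)$ on $\{0<t<f_i(\xi)\}$. We obtain
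\begin{equation}\label{eq:mink}
\Big\|\sum_jf_j\Big\|_p^p\le\sum_i\Big(\frac1k\sum_{j\ne i}I_{ij}^{1/(p-1)}\Big)^{p-1},
\qquad I_{ij}:=\int E(f_i,f_j)\,d\mu .
\end{equation}

\medskip\noindent\textbf{Step 2: symmetrization.}
Let $\kappa=\max_i\sum_j\Gamma_p(f_i,f_j)^\rho\ge1$. For $i\ne j$ put
\[
w_{ij}=w_{ji}:=\frac1k+\Gamma_p(f_i,f_j)^\rho,\qquad z_{ij}:=\frac{I_{ij}}{(kw_{ij})^{p-1}}.
\]
Then $\sum_{j\ne i}w_{ij}\le\kappa$ for every $i$. Since $\Phi\le\varphi_\rho$, Proposition~\ref{prop:two} gives
\[
z_{ij}+z_{ji}\le\|f_i\|_p^p+\|f_j\|_p^p .
\]
By \eqref{eq:mink} and H\"older's inequality,
\begin{align*}
\Big\|\sum_jf_j\Big\|_p^p
&\le\sum_i\Big(\sum_{j\ne i}w_{ij}z_{ij}^{1/(p-1)}\Big)^{p-1}
\le\kappa^{p-2}\sum_i\sum_{j\ne i}w_{ij}z_{ij}\\
&\le\kappa^{p-2}\sum_{i<j}w_{ij}\big(\|f_i\|_p^p+\|f_j\|_p^p\big)
\le\kappa^{p-1}\sum_i\|f_i\|_p^p .
\end{align*}
This is \eqref{eq:strong}.
\end{proof}

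\begin{remark}
Carlen, Frank and Lieb also consider \eqref{eq:CFL} with $\Gamma_p$ replaced by the larger quantity
\[
\widetilde\Gamma_p=\frac{2\sum_{i<j}\|f_if_j\|_{p/2}^{p/2}}{k\sum_j\|f_j\|_p^p}.
\]
For $p\ge2$ the optimal exponent in that version is $c(n,p)/p$. Indeed, \eqref{eq:mink}, the convexity of $t^{p-1}$ and Proposition~\ref{prop:two} give
\[
\Big\|\sum_jf_j\Big\|_p^p\le\frac1k\sum_{i<j}\Phi\big(\Gamma_p(f_i,f_j)\big)\big(\|f_i\|_p^p+\|f_j\|_p^p\big)\le\Phi(\widetilde\Gamma_p)\sum_j\|f_j\|_p^p ,
\]
and $\widetilde\Gamma_p=\alpha_{12}^p$ in the example of Proposition~\ref{prop:upper}. A remark in Section~3 of the arXiv version of \cite{CFL} suggests a smaller threshold. It assumes that $\widetilde\Gamma_p=\Gamma_p$ for the trial functions used there, which fails in general when $n\ge3$ and $p>2$.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:CFL}}\label{sec:CFL}

For $p=2$ we have $\beta(n,2)=1$, and \eqref{eq:CFL} with $r=1$ is an identity for nonnegative functions. So let $p>1$, $p\ne2$ and $n\ge3$. Then $0<|\delta|<1$. Write $\beta=\beta(n,p)$ and
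\[
\lambda:=\frac{\ln n-\ln k}{\ln k-\ln(k-1)}\in(0,1).
\]
The definition of $\beta$ reads
\begin{equation}\label{eq:beta}
\frac1\beta=\frac p2(1+\delta\lambda)=1+(p-2)\frac{1+\lambda}2 .
\end{equation}
In particular $\beta>0$. Since $(1+1/j)^j$ increases with $j$, we have
\begin{equation}\label{eq:lambda}
\lambda\ge1-\frac1k .
\end{equation}

The proof uses three lemmas. For $p>2$ the first one is in \cite{CDIMW}.

\begin{lemma}\label{lem:concave}
On $[0,1]$ the function $\varphi_\beta$ is concave if $p>2$ and convex if $1<p<2$.
\end{lemma}

\begin{proof}
For $a=\beta$ the expression in \eqref{eq:sign} is affine in $t^\beta$. By \eqref{eq:beta}, its values at $t=0$ and $t=1$ are
\[
\frac{\beta(2-p)}2(1+\lambda)\qquad\text{and}\qquad\frac{\beta(2-p)}2(n\lambda-k+1).
\]
By \eqref{eq:lambda}, both have the sign of $2-p$.
\end{proof}

The first assertion of the next lemma is the instance of H\"older's inequality used in \cite{CFL}. The second is the remainder term that we need.

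\begin{lemma}\label{lem:remainder}
Let $a_1,\dots,a_n\ge0$ satisfy $\sum_ja_j=\sum_ja_j^p=m$, and put $\Delta=m-\sum_ja_j^2$. Then
\[
\frac\Delta\delta\ge0\qquad\text{and}\qquad\frac\Delta\delta\ge\frac13(n-m)(m-k).
\]
\end{lemma}

\begin{proof}
For $x\ge0$ let
\[
U(x)=\frac{x^p-px+p-1}{p-1},\qquad V(x)=\frac{U(x)-(1-x)^2}\delta .
\]
The hypothesis gives
\begin{equation}\label{eq:sums}
\sum_jU(a_j)=n-m,\qquad\sum_jV(a_j)=\frac\Delta\delta .
\end{equation}
We have $U(0)=1$ and $V(0)=0$. For $x>0$, direct integration shows that
\[
U(x)=p\int_x^1(t-x)t^{p-2}\,dt,\qquad V(x)=p\int_x^1(t-x)t^{p-2}\,\frac xt\,dt .
\]
Thus $U,V\ge0$, which proves the first assertion. We claim that
\begin{equation}\label{eq:UV}
U(x)\big(1-U(x)\big)\le3V(x)\qquad(x\ge0).
\end{equation}
If $x\ge1$, the integrals show that $V\ge U$, and \eqref{eq:UV} follows. If $0\le x\le1$, they show that $V\ge xU$ and $U\le1$. In that case
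\[
U(1-U)=U\cdot\big(x(2-x)-\delta V\big)\le2xU+|\delta|V\le3V .
\]
This proves \eqref{eq:UV}. By \eqref{eq:sums} each $U(a_j)$ is at most $n-m$, so $1-U(a_j)\ge m-k$. Summing \eqref{eq:UV} over $x=a_1,\dots,a_n$ gives the second assertion.
\end{proof}

The last lemma does not involve $p$.

\begin{lemma}\label{lem:psi}
Let $\psi(m)=n\big(\frac{m-1}k\big)^\lambda$. Then $\psi(m)\le m$ for $1\le m\le k$, and
\[
(m-1)\big(\psi(m)-m\big)\le\frac13(n-m)(m-k)\qquad\text{for } k\le m\le n .
\]
\end{lemma}

\begin{proof}
The function $\psi$ is concave, $\psi(n)=n$, and $\psi(k)=k$ by the choice of $\lambda$. This gives the first claim.

Let $H(m)$ be the left side of the second inequality minus its right side. Then $H(k)=H(n)=0$, so it suffices to show that $H$ is convex on $[k,n]$. There
\[
H''(m)=\lambda(\lambda+1)\,\frac nk\Big(\frac{m-1}k\Big)^{\lambda-1}-\frac43\ \ge\ \lambda(\lambda+1)\,\frac nk-\frac43 .
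\]
If $k\ge3$, then \eqref{eq:lambda} gives $\lambda(\lambda+1)\frac nk\ge(1-k^{-2})(2-k^{-1})\ge\frac{40}{27}>\frac43$. If $k=2$, then $\lambda=\log_2\frac32>\frac47$ because $3^7>2^{11}$, and so $\lambda(\lambda+1)\frac nk>\frac{66}{49}>\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CFL}]
For a nonzero vector $a\in[0,\infty)^n$ let
\[
G(a)=\frac{\big(\binom n2^{-1}\sum_{i<j}a_ia_j\big)^{p/2}}{\frac1n\sum_ja_j^p}.
\]
We have $G(a)\in[0,1]$, because $\binom n2^{-1}\sum_{i<j}a_ia_j\le(\frac1n\sum_ja_j)^2$ and $p>1$.

\medskip\noindent\textbf{Step 1: the inequality for numbers.}
We show that
\begin{equation}\label{eq:numbers}
\frac{(\sum_ja_j)^p}{\sum_ja_j^p}\le\varphi_\beta\big(G(a)\big)
\end{equation}
if $p>2$, and that the reverse holds if $p<2$. Both sides are invariant under scaling, so we may assume that $\sum_ja_j=\sum_ja_j^p=m$. The left side is then $m^{p-1}$, and $1\le m\le n$. If $m=1$, only one $a_j$ is nonzero and equality holds.

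Let $m>1$. Since $2\sum_{i<j}a_ia_j=m(m-1)+\Delta$, we have
\[
G(a)^{2/p}=\Big(\frac mn\Big)^\delta\,\frac{m-1}k\Big(1+\frac\Delta{m(m-1)}\Big).
\]
By \eqref{eq:beta}, the inequality \eqref{eq:numbers} says that $\big(\frac{m-1}k\big)^{1+\delta\lambda}\le G(a)^{2/p}$. So it is equivalent to
\begin{equation}\label{eq:equiv}
\Big(\frac{\psi(m)}m\Big)^\delta\le1+\frac\Delta{m(m-1)},
\end{equation}
and the two reverse inequalities are equivalent as well. Lemmas~\ref{lem:remainder} and~\ref{lem:psi} give, for all $1<m\le n$,
\[
\frac{\psi(m)}m-1\le\frac1\delta\cdot\frac\Delta{m(m-1)} .
\]
If $p>2$, then $0<\delta<1$, and Bernoulli's inequality $y^\delta\le1+\delta(y-1)$ yields \eqref{eq:equiv}. If $p<2$, then $\delta<0$, and $y^\delta\ge1+\delta(y-1)$ yields the reverse of \eqref{eq:equiv}.

\medskip\noindent\textbf{Step 2: integration.}
Apply Step 1 to $a=(f_1(\xi),\dots,f_n(\xi))$ and integrate against the probability measure $d\nu=\sum_jf_j^p\,d\mu\big/\sum_j\|f_j\|_p^p$. Note that $\int G\,d\nu=\Gamma_p(f_1,\dots,f_n)$. For $p>2$, Lemma~\ref{lem:concave} and Jensen's inequality give
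\[
\frac{\|\sum_jf_j\|_p^p}{\sum_j\|f_j\|_p^p}\le\int\varphi_\beta(G)\,d\nu\le\varphi_\beta\big(\Gamma_p(f_1,\dots,f_n)\big).
\]
This is \eqref{eq:CFL} with $r=\beta$. For $p<2$ both inequalities are reversed.

\medskip\noindent\textbf{Step 3: optimality.}
Take $f_1=\dots=f_{n-1}\ne0$ and $f_n=0$. This corresponds to $m=k$ and $\Delta=0$, so equality holds in \eqref{eq:equiv}, and hence in \eqref{eq:CFL} with $r=\beta$. Here $0<\Gamma_p<1$, so the right side of \eqref{eq:CFL} is strictly decreasing in $r$. Thus \eqref{eq:CFL} fails for $r>\beta$, and its reverse fails for $r<\beta$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:carbery}}\label{sec:two}

It remains to prove Proposition~\ref{prop:two}. Let $p\ge2$, and for $x,y\ge0$, not both zero, write
\[
\gamma=\gamma(x,y):=\frac{2(xy)^{p/2}}{x^p+y^p}\in[0,1].
\]
We bound $F(x,y)/(x^p+y^p)$ first by $\ell(\gamma)$ and then by $\varphi_\rho(\gamma)$. By symmetry and continuity, it suffices to prove these bounds for $x\ge y>0$, where \eqref{eq:F} applies.

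\begin{lemma}\label{lem:tangent}
If $n\ge3$, then $F(x,y)\le(x^p+y^p)\,\ell(\gamma)$.
\end{lemma}

\begin{remark}
For $1<p\le2$ the opposite inequality is, after a change of notation, the two-point inequality of \cite[Remark~2]{LO}. The concavity used below also underlies \cite{IM}.
\end{remark}

\begin{proof}
For $v>0$ and $\tau=\tanh v$, the derivative of $(2\cosh v)^p$ with respect to $2\cosh pv$ equals
\[
\frac{(2\cosh v)^{p-1}\sinh v}{\sinh pv}=\frac{2^p\tau}{(1+\tau)^p-(1-\tau)^p}
=\frac{2^p}{p\int_0^1\big[(1+\tau s)^{p-1}+(1-\tau s)^{p-1}\big]ds}.
\]
This is nonincreasing in $\tau$, since $t^{p-1}$ is convex. Hence $(2\cosh v)^p$ is a concave function of $2\cosh pv$. At $e^{2v}=k$ we have $\tau=(k-1)/n$, and the derivative equals
\[
\sigma:=n^{p-1}\frac{k-1}{k^p-1}.
\]
The tangent line at this point gives, for all real $v$,
\[
(2\cosh v)^p\le2\sigma\cosh pv+k^{-p/2}\big(n^p-\sigma(k^p+1)\big).
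\]
Take $e^{2v}=x/(ky)$ and multiply by $(kxy)^{p/2}$:
\[
(x+ky)^p\le\sigma(x^p+k^py^p)+\big(n^p-\sigma(k^p+1)\big)(xy)^{p/2}.
\]
Since $\sigma k^p=\sigma+(k-1)n^{p-1}$, this becomes
\[
F(x,y)\le\sigma(x^p+y^p)+2(n^{p-1}-\sigma)(xy)^{p/2}.
\]
Finally, $\ell(t)=\sigma+(n^{p-1}-\sigma)t$ by \eqref{eq:theta}.
\end{proof}

The second bound rests on the following comparison.

\begin{lemma}\label{lem:half}
For $n\ge2$ and $\frac12\le u\le1$ we have $(1+ku^{2/p})^{p-1}\le\ell(u)$.
\end{lemma}

\begin{proof}
The left side is $\varphi_{2/p}(u)$. By \eqref{eq:sign}, its second derivative has the sign of $\delta(ku^{2/p}-1)$. If $k=1$, then $\varphi_{2/p}=\varphi_\rho$ is concave, and it lies below its tangent $\ell$. If $k\ge2$, then $\varphi_{2/p}$ is convex on $[\frac12,1]$ and agrees with $\ell$ at $u=1$. So only $u=\frac12$ has to be checked, and this is done in Appendix~\ref{app}.
\end{proof}

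\begin{lemma}[main inequality]\label{lem:main}
For $n\ge2$ we have $F(x,y)\le(x^p+y^p)\,\varphi_\rho(\gamma)$.
\end{lemma}

\begin{proof}
Fix $y>0$. At $x=y$ both sides equal $2n^{p-1}y^p$, so it suffices to compare their $x$-derivatives for $x\ge y$. Put
\[
u=\frac{x^p+y^p}{2x^p}\in\Big[\frac12,1\Big],\qquad v=\gamma^{2/p}\in(0,1].
\]
Then $y/x=vu^{2/p}$ and $(x^p+y^p)\,\partial_x\ln\gamma=-px^{p-1}(1-u)$. Recall that $(p-1)\rho=\theta$. After division by $px^{p-1}$, the required inequality between the derivatives is
\begin{equation}\label{eq:deriv}
(1+kvu^{2/p})^{p-1}\le(1+k\gamma^\rho)^{p-2}\Big(1+k\gamma^\rho\big(1-\theta(1-u)\big)\Big).
\end{equation}
By \eqref{eq:bounds} we have $1-\theta(1-u)>0$ and $\gamma^\rho\ge v$. So it is enough to prove \eqref{eq:deriv} with $v$ in place of $\gamma^\rho$. Divide by $(1+kv)^{p-1}$ and set $\omega=\frac{kv}{1+kv}\in[0,\frac kn]$. The inequality becomes
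\[
\big(1-\omega+\omega u^{2/p}\big)^{p-1}\le1-\omega\theta(1-u).
\]
For fixed $u$, the left side is convex in $\omega$ and the right side is affine. At $\omega=0$ they are equal, and at $\omega=k/n$ the inequality is Lemma~\ref{lem:half}. Hence it holds for all $\omega\in[0,k/n]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Since $(p-1)\rho=\theta\ge1$, the expression in \eqref{eq:sign} with $a=\rho$ is nondecreasing in $t$. So there is $t_0\in[0,1]$ such that $\varphi_\rho$ is concave on $[0,t_0]$ and convex on $[t_0,1]$. On $[t_0,1]$ it lies above its tangent $\ell$, so $\Phi-\ell=\min\{\varphi_\rho-\ell,0\}$ vanishes there. On $[0,t_0]$ the function $\Phi-\ell$ is concave and attains its maximum at $t_0$, so it is nondecreasing. It follows that $\Phi-\ell$, and hence $\Phi$, is concave on $[0,1]$.

Next we have the pointwise bound
\[
F(x,y)\le(x^p+y^p)\,\Phi\big(\gamma(x,y)\big).
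\]
For $n\ge3$ this combines Lemmas~\ref{lem:tangent} and~\ref{lem:main}. For $n=2$ it is Lemma~\ref{lem:main}, because then $\varphi_\rho$ is concave and $\Phi=\varphi_\rho$.

We may assume that $f$ and $g$ are not both zero. With respect to the probability measure $(f^p+g^p)\,d\mu/(\|f\|_p^p+\|g\|_p^p)$, the mean of $\gamma(f,g)$ is $\Gamma_p(f,g)$. Jensen's inequality for $\Phi$ now proves the proposition, and with it Theorem~\ref{thm:carbery}.
\end{proof}

\appendix
\section{The endpoint \texorpdfstring{$u=1/2$}{u=1/2} in Lemma~\ref{lem:half}}\label{app}

Let $k\ge2$ be an integer and let $p\ge2$. We have to show that
\begin{equation}\label{eq:endpoint}
\Big(\frac{1+k\,2^{-2/p}}n\Big)^{p-1}\le1-\frac{k\theta}{2n}.
\end{equation}
Equality holds at $p=2$, so assume that $0<\delta<1$. Put
\[
A=\ln\frac{2n}{k+2},\qquad B=\frac kn\ln2,\qquad T=B\delta+(B-A)\delta^2,\qquad z=\frac{k(\theta-1)}{k+2}.
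\]
The right side of \eqref{eq:endpoint} equals $e^{-A}(1-z)$.

\medskip\noindent\textbf{Step 1: the left side is at most $e^{-A-T}$.}
Consider
\[
M(s):=-\frac1s\ln\frac{1+k\,2^{-s}}n=\ln2\int_0^1\frac k{k+2^{st}}\,dt ,
\]
where the integral also defines $M(0)$. The function $w\mapsto k/(k+2^w)$ is decreasing, and it is concave where $2^w\le k$. Thus $M$ is decreasing and concave on $[0,1]$, with $M(0)=B$ and $M(1)=A$. In particular $B\ge A>0$. Minus the logarithm of the left side of \eqref{eq:endpoint} is
\[
(1+\delta)M(1-\delta)\ge(1+\delta)\big(A+\delta(B-A)\big)=A+T .
\]
So it suffices to prove $z\le1-e^{-T}$, that is,
\begin{equation}\label{eq:goal}
\frac\delta{1-e^{-T}}\le\frac\delta z .
\end{equation}

\medskip\noindent\textbf{Step 2: reduction to $\delta=0$ and $\delta=1$.}
The standard bounds $1/w\le\coth w\le1/w+w/3$ for $w>0$ are equivalent to
\[
\frac1w-\frac12\le\frac1{e^w-1}\le\frac1w-\frac12+\frac w{12}.
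\]
The upper bound with $w=T$ gives
\[
\frac\delta{1-e^{-T}}\le P(\delta):=\frac1{B+(B-A)\delta}+\frac\delta2+\frac{B\delta^2+(B-A)\delta^3}{12}.
\]
By \eqref{eq:theta},
\[
\frac1{\theta-1}=k+\frac{k^2-1}k\cdot\frac1{k^{p-2}-1}.
\]
So the lower bound with $w=(p-2)\ln k=\frac{2\delta}{1-\delta}\ln k$ gives
\[
\frac\delta z\ge Q(\delta):=(1-\delta)\,\frac{(k+2)(k^2-1)}{2k^2\ln k}+\delta\,\frac{(k+2)(k^2+1)}{2k^2}.
\]
On $[0,1]$ the function $P$ is convex and $Q$ is affine. Hence \eqref{eq:goal} follows once $P(0)\le Q(0)$ and $P(1)\le Q(1)$.

\medskip\noindent\textbf{Step 3: the two endpoints.}
The inequality $P(0)\le Q(0)$ is equivalent to
\[
2k\log_2k\le(k+2)(k-1).
\]
For $k=2$ this is an equality. For $k=3$ it says $3^3\le2^5$. For $k\ge4$ it follows from $2\log_2k\le k$.

Next, $Q(1)=\frac52$ for $k=2$, and $Q(1)>\frac{k+2}2\ge\frac52$ for $k\ge3$. On the other hand,
\[
P(1)=\frac1{T_1}+\frac12+\frac{T_1}{12},\qquad T_1:=2B-A<2 .
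\]
For $k=2$ we have $T_1=\frac13\ln\frac{128}{27}=0.5187\ldots$, and for $k\ge3$ we have $T_1\ge B\ge\frac34\ln2=0.5198\ldots$. Since $1/t+t/12$ decreases on $(0,2)$,
\[
P(1)<\frac1{0.518}+\frac12+\frac{0.518}{12}<2.48<Q(1).
\]
This proves \eqref{eq:endpoint}. \qed

\end{document}
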